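# A short proof of the Lindenstrauss–Varjú theorem on spectral gap in affine groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindenstrauss and Varjú bounded the spectral gap of a random walk on $\mathbb F_p^d\rtimes \mathrm{SL}_d(\mathbb F_p)$ in terms of the gap of its linear part, with a constant depending on $d$. We give a short proof using only linear algebra. The constant is $1/400$ for every $d\ge2$ and every finite field. The proof turns an almost invariant eigenfunction directly into a subgroup on which the walk concentrates.

## 1. Introduction

A finite group $G$ acts on $L^2(G)$ by $(gf)(x)=f(g^{-1}x)$. For a probability measure $\mu$ on $G$, let $\lambda(\mu)$ be the norm of the operator $\sum_g\mu(g)g$ on the space $L^2_0(G)$ of functions of mean zero, and put
$$\operatorname{gap}(\mu)=1-\lambda(\mu).$$
For a set $S$, we write $\operatorname{gap}(S)$ for the gap of the uniform measure on $S$. Measures and sets need not be symmetric.

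### Known results

The main theorem of Lindenstrauss and Varjú is the following.

**Theorem A** ([LV, Theorem 1]). *Let $d\ge 2$ and let $p$ be prime. Let $S\subset \mathbb F_p^d\rtimes \mathrm{SL}_d(\mathbb F_p)$ consist of one lift of each element of a set $S'\subset \mathrm{SL}_d(\mathbb F_p)$. If $S$ is not contained in a coset of a proper subgroup, then*
$$\operatorname{gap}(S)\ge c_d\min\{\operatorname{gap}(S'),\,|S|^{-1}\},$$
*where $c_d>0$ depends only on $d$.*

Their proof has two parts. The first is a non-concentration estimate for the walk on $\mathbb F_p^d$, proved by an iteration involving the Mazur map, Riesz–Thorin interpolation and uniform convexity. The second is the Bourgain–Gamburd method [BG]. It requires the noncommutative Balog–Szemerédi–Gowers theorem, a growth theorem for product sets, the Gowers–Nikolov–Pyber theorem, and the Landazuri–Seitz bounds on dimensions of representations.

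Salehi Golsefidy and Srinivas [GS] obtained results of this kind for much more general extensions of quasirandom groups. Using their theorems, Sabatini [Sa] showed that expansion in any quasirandom group is controlled by its simple quotients. These bounds depend on the quasirandomness exponent, and hence on $d$. I know of no earlier proof of Theorem A that avoids the Bourgain–Gamburd method or gives a constant independent of $d$.

### What is new

We use none of the tools just listed, and we obtain an absolute constant. Recall that a *complement* of a normal subgroup $V$ is a subgroup containing exactly one element of each coset of $V$.

**Theorem 1.** *Let $G$ be a finite group. Let $V$ be a nontrivial proper abelian normal subgroup whose non-identity elements are all conjugate in $G$. Let $\mu$ be a probability measure on $G$, with image $\bar\mu$ in $G/V$, and put*
$$\beta=\max\{\mu(gK): g\in G,\ K\text{ a complement of }V\},$$
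*with $\beta=0$ if there is no complement. Then*
$$\operatorname{gap}(\mu)\ \ge\ \min\Big\{\frac{\operatorname{gap}(\bar\mu)}{400},\ \frac{1-\beta}{7}\Big\}.$$

**Corollary 2.** *Theorem A holds with $c_d=1/400$ for all $d\geq 2$, and with any finite field $\mathbb F_q$ in place of $\mathbb F_p$.*

*Proof.* Let $V=\mathbb F_q^d$ be the group of translations. Its non-identity elements are conjugate, because $\mathrm{SL}_d(\mathbb F_q)$ is transitive on nonzero vectors. If $\mu$ is uniform on $S$, then $\bar\mu$ is uniform on $S'$. Complements are proper subgroups, so $\beta\le1-|S|^{-1}$. ∎

Section 2 contains the whole proof of Theorem 1. Section 3, which is not needed for Theorem A, recovers the refinement [LV, Theorem 2] with the same constant. It also shows that one group has to be excluded from that refinement.

### The idea

Suppose that $\operatorname{gap}(\mu)$ is much smaller than $\operatorname{gap}(\bar\mu)$. From an eigenfunction we make an almost invariant vector $w$ whose translates $vw$, $v\in V$, are orthonormal. The tensor $\sum_v (vw)^{\otimes4}$ is fixed by $V$, so the gap in $G/V$ forces it to be almost fixed by *every* element of $G$. It follows that each coset of $V$ contains exactly one element that almost preserves the line $\mathbb Rw$. These elements form a complement, and $\mu$ concentrates on one of its cosets.

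Some ingredients have precedents. Taking absolute values to pass to the linear part is done in [LV], where fourth moments also appear, and is familiar from proofs of relative property (T). Using a tensor product to pass to a quotient is standard for central extensions; see [BHV, §1.7] and [Sa, Lemma 5.1]. Finding one large coefficient by comparing a higher moment with the second moment is the usual argument in linearity testing [BCHKS].

## 2. Proof of Theorem 1

Define $a,b\in[0,1]$ by
$$\lambda(\mu)^2=1-a,\qquad \lambda(\bar\mu)^2=1-b.$$
Then $\operatorname{gap}(\mu)\ge a/2$ and $b\ge\operatorname{gap}(\bar\mu)$. If $a\ge b/200$ we are done. So assume that $b>0$ and
$$\delta:=a/b<1/200 .$$
It suffices to prove that $a\ge\frac3{10}(1-\beta)$.

All inner products below are real. In particular, we give the space $L^2(G)$ of complex-valued functions the inner product $\langle f,f'\rangle=\operatorname{Re}\mathbb E\, f\overline{f'}$, where $\mathbb E$ is the uniform average over $G$.

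Let $\nu$ be the law of $s^{-1}t$, where $s$ and $t$ are independent with law $\mu$. In any orthogonal representation of $G$, put
$$T=\sum_g\nu(g)g=M^*M,\qquad\text{where } M=\sum_g\mu(g)g .$$
This operator is self-adjoint and positive semidefinite, and $T^n=\sum_g\nu^{*n}(g)g$.

We use the gap in $G/V$ in the following standard form. Let $\xi$ be a unit vector fixed by $V$. Write $\xi=\xi_0+\xi_1$, where $\xi_0$ is its orthogonal projection onto the $G$-fixed vectors. Then for $n\ge1$,
$$\big(1-(1-b)^n\big)\,\|\xi_1\|^2\ \le\ 1-\langle T^n\xi,\xi\rangle. \tag{1}$$
Indeed, $\xi_1$ lies in a representation of $G/V$ without nonzero fixed vectors. All irreducible constituents of its complexification occur in $L^2_0(G/V)$, so $T$ has norm at most $1-b$ on it. Hence $\langle T^n\xi,\xi\rangle\le\|\xi_0\|^2+(1-b)^n\|\xi_1\|^2$, which is (1).

### Step 1. A vector with orthonormal translates

The $(1-a)$-eigenspace of $T$ in $L_0^2(G)$ is a nonzero complex subspace invariant under right translations. Since $V$ is abelian, this eigenspace contains a unit vector $f$ such that
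$$f(xv)=\chi(v)f(x)\qquad(x\in G,\ v\in V)$$
for some character $\chi$ of $V$. The character is nontrivial, since otherwise $f\in L^2_0(G/V)$ and $a\ge b$.

The function $|f|$ is fixed by $V$, and $\langle T|f|,|f|\rangle\ge\langle Tf,f\rangle=1-a$. Put $m=\mathbb E|f|\le1$. Applying (1) to $|f|$ with $n=1$ gives
$$1-m^2\le\delta .$$

Write $f=|f|u$, where $|u|=1$ and $u(xv)=\chi(v)u(x)$ everywhere. (On a coset of $V$ where $f$ vanishes, choose a representative $x$ and set $u(xv)=\chi(v)$.) Then $\mathbb Eu=0$ and $\langle u,f\rangle=m$. Thus $\|u-f\|^2=2-2m\le2\delta$, and so
$$\|u-f\|<1/10. \tag{2}$$

Let $N=|V|$ and $v\in V\setminus\{1\}$. For $x$ uniform in $G$, the conjugate $x^{-1}v^{-1}x$ is uniform in $V\setminus\{1\}$. Therefore
$$\langle vu,u\rangle=\operatorname{Re}\mathbb E_x\,\chi(x^{-1}v^{-1}x)=-\frac1{N-1}.$$
Define
$$w=\frac{1+\sqrt{N-1}\,u}{\sqrt N},\qquad \varphi(g)=\langle gw,w\rangle=\frac{1+(N-1)\langle gu,u\rangle}{N}.$$
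Then $\varphi(1)=1$ and $\varphi$ vanishes on $V\setminus\{1\}$. In other words, *the vectors $vw$, $v\in V$, are orthonormal*. Also
$$\varphi(g)\ge\langle gu,u\rangle\qquad\text{for all }g\in G. \tag{3}$$

### Step 2. The fourth tensor power

In the fourth tensor power of $L^2(G)$ over $\mathbb R$, consider the $V$-fixed unit vector
$$\xi=\frac1{\sqrt N}\sum_{v\in V}(vw)^{\otimes4}.$$
Since $V$ is normal,
$$\langle g\xi,\xi\rangle=\frac1N\sum_{v,v'\in V}\langle gvw,v'w\rangle^4=\sum_{x\in gV}\varphi(x)^4 . \tag{4}$$

Take $n=\lceil1/b\rceil\le 2/b$, so that $(1-b)^n\le1/2$ and $na\le2\delta$. The operator $T^n$ is positive semidefinite, and $f$ is a unit eigenvector with eigenvalue $(1-a)^n$. Together with (3), this gives
$$\sum_g\nu^{*n}(g)\varphi(g)\ \ge\ \langle T^nu,u\rangle\ \ge\ (1-a)^n\langle u,f\rangle^2\ \ge\ (1-2\delta)(1-\delta)\ \ge\ 1-3\delta .$$
By (4) and Jensen's inequality,
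$$\langle T^n\xi,\xi\rangle\ \ge\ \sum_g\nu^{*n}(g)\varphi(g)^4\ \ge\ (1-3\delta)^4\ \ge\ 1-12\delta .$$
Now (1) gives $\|\xi_1\|^2\le24\delta<1/8$. Hence, for every $g\in G$,
$$\sum_{x\in gV}\varphi(x)^4=\|\xi_0\|^2+\langle g\xi_1,\xi_1\rangle\ \ge\ 1-2\|\xi_1\|^2\ >\ \frac34 . \tag{5}$$

### Step 3. The complement

For each $g$, the vectors $xw$, $x\in gV$, are orthonormal. Bessel's inequality gives $\sum_{x\in gV}\varphi(x)^2\le1$. Comparing with (5), we see that some $x\in gV$ has $\varphi(x)^2>3/4$, and that every other $x'\in gV$ has $\varphi(x')^2<1/4$. So the set
$$K=\{g\in G:\varphi(g)^2>3/4\}$$
contains exactly one element of each coset of $V$, and
$$|\varphi(g)|<1/2\qquad\text{for }g\notin K. \tag{6}$$

Let $g,h\in K$. The components of $gw$ and $hw$ orthogonal to $w$ have norm less than $1/2$. Hence
$$|\varphi(h^{-1}g)|=|\langle gw,hw\rangle|\ \ge\ |\varphi(g)\varphi(h)|-\frac14\ >\ \frac12 .$$
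By (6), $h^{-1}g\in K$. Thus $K$ is a subgroup, and so a complement of $V$.

### Step 4. Concentration on the complement

For $g\notin K$, inequalities (2), (3) and (6) give
$$\langle gf,f\rangle\le\langle gu,u\rangle+2\|u-f\|<\frac12+\frac15=\frac7{10}.$$
Moreover $\nu(K)=\sum_s\mu(s)\mu(sK)\le\beta$. Therefore
$$a=\sum_g\nu(g)\big(1-\langle gf,f\rangle\big)\ \ge\ \frac3{10}\big(1-\nu(K)\big)\ \ge\ \frac3{10}(1-\beta).$$
This proves Theorem 1, and with it Theorem A. ∎

**Remark.** Theorem 1 determines the gap up to an absolute factor, because
$$\operatorname{gap}(\mu)\le\min\{\operatorname{gap}(\bar\mu),\,2(1-\beta)\}.$$
The first bound holds since $L_0^2(G/V)\subset L_0^2(G)$. The second is trivial if there is no complement. Otherwise, choose a complement $K$ with $\mu(gK)=\beta$ and a $K$-fixed unit vector $F\in L^2_0(G)$. Then $\|MF\|\ge\beta-(1-\beta)$.

## 3. The refinement in terms of points

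In this section $G=\mathbb F_p^d\rtimes\mathrm{SL}_d(\mathbb F_p)$ and $V=\mathbb F_p^d$, with $p$ prime and $d\ge2$. Theorem 2 of [LV] is a version of Theorem A for arbitrary measures, stated in terms of
$$\alpha=\max_{x,y\in\mathbb F_p^d}\mu\{g: g(x)=y\}.$$
We obtain it with an absolute constant.

**Corollary 3.** *If $(d,p)\ne(3,2)$, then every probability measure $\mu$ on $G$ satisfies*
$$\operatorname{gap}(\mu)\ge\tfrac1{400}\min\{\operatorname{gap}(\bar\mu),\,1-\alpha\}.$$

The exception is not mentioned in [LV, Theorem 2], but it is necessary. The action of $\mathrm{PSL}_2(\mathbb F_7)$ on the eight points of the projective line gives a classical embedding in $\mathbb F_2^3\rtimes\mathrm{SL}_3(\mathbb F_2)$ as a subgroup transitive on $\mathbb F_2^3$; see [El]. This subgroup is simple of order $168$, so it is a complement of $V$. The uniform measure on it has $\operatorname{gap}(\mu)=0$, $\operatorname{gap}(\bar\mu)=1$ and $\alpha=1/8$. Theorem A is unaffected, and Corollary 2 covers this group too.

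If a subgroup $K$ fixes a point $x$, then all elements of $gK$ send $x$ to $g(x)$, so $\mu(gK)\le\alpha$. Corollary 3 therefore follows from Theorem 1 and the next lemma. The lemma is the classical vanishing of $H^1(\mathrm{SL}_d(\mathbb F_p),\mathbb F_p^d)$, and we include a proof for completeness.

**Lemma 4.** *If $(d,p)\neq(3,2)$, then every complement $K$ of $V$ fixes a point of $\mathbb F_p^d$.*

*Proof.* Taking linear parts is an isomorphism $K\to\mathrm{SL}_d(\mathbb F_p)$.

Suppose first that $d=2$. Let $z=-I$ if $p$ is odd, and let $z\in\mathrm{SL}_2(\mathbb F_2)\cong S_3$ have order $3$ if $p=2$. Then $z-I$ is invertible, so the lift of $z$ to $K$ has a unique fixed point. This lift generates a normal subgroup of $K$, so $K$ fixes that point.

Now let $d\ge3$. For $i\ne j$, write the lift to $K$ of the elementary matrix $I+E_{ij}$ as
$$t_{ij}(x)=x+x_je_i+c^{ij},\qquad c^{ij}\in\mathbb F_p^d .$$
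These maps satisfy the same relations as the elementary matrices. Evaluating $t_{ij}t_{rs}=t_{rs}t_{ij}$ at $0$ gives
$$c^{rs}_j\,e_i=c^{ij}_s\,e_r\qquad(r\ne j,\ s\ne i). \tag{7}$$
Let $i,j,k$ be distinct. Taking $(r,s)=(k,j)$ in (7) gives $c^{ij}_j=0$, and taking $(r,s)=(i,k)$ gives $c^{ik}_j=c^{ij}_k$. Evaluating $t_{ij}t_{jk}=t_{ik}t_{jk}t_{ij}$ at $0$, and using $c^{jk}_k=0$, gives
$$c^{ik}=c^{jk}_j\,e_i-c^{ij}_k\,(e_i+e_j). \tag{8}$$

We claim that $c^{ij}_k=0$. The $j$-th coordinate of (8) shows that $2c^{ij}_k=0$, which proves the claim for odd $p$. If $d\ge4$, the claim follows from (7) with $s=k$ and $r\notin\{i,j,k\}$.

So (8) reads $c^{ik}=c^{jk}_je_i$. Hence $c^{ik}=y_ke_i$ for a scalar $y_k$ that does not depend on $i$. Every map $t_{ik}(x)=x+(x_k+y_k)e_i$ fixes the point $-(y_1,\dots,y_d)$, and these maps generate $K$. ∎
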